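\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dl}{\partial}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ev}{\mathrm{Ev}}
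\newcommand{\ad}{\operatorname{ad}}
\newcommand{\met}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Non-degenerate Hamiltonian operators]{Non-degenerate Hamiltonian operators and their Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the variational Poisson cohomology of a non-degenerate Hamiltonian differential operator $H$ of any order, with any number of components and with non-constant coefficients. It is the cohomology of a Lie algebra built from the formal solutions of $H\theta=0$. For homogeneous operators we allow any number of independent variables. With one independent variable the solutions form a finite-dimensional quadratic Lie algebra, and we prove that its standard complex, twisted by a derivation, is quasi-isomorphic to the dg Lie algebra of variational polyvectors modulo constants. This gives a Darboux theorem, which classifies the formal deformations of $H$ by finite-dimensional data. As applications, we find the cohomology and the deformations of the classical $W$-algebras of all simple Lie algebras, and we extend Getzler's vanishing theorem to Dubrovin--Novikov brackets of every order.
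\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
A Poisson bracket on a space of fields $u=(u^1,\ldots,u^\ell)$ is usually given by a skew-adjoint matrix differential operator $H$, whose coefficients depend on $u$ and its derivatives. Such operators were studied by Gelfand and Dorfman \cite{GD,Dorf}, who called them \emph{Hamiltonian}. Each of them defines a complex of variational polyvectors, whose cohomology $\HP^p(H)$ is the \emph{variational Poisson cohomology}. In degree $0$ it consists of the Casimirs, in degree $1$ it contains the obstructions to the Lenard--Magri recursion, and in degree $2$ it classifies infinitesimal deformations modulo Miura transformations.

Dubrovin asked whether the dispersive deformations of a bracket of hydrodynamic type are all trivial. This was proved by Getzler \cite{Get}, and independently in \cite{DMS,DZ}. The proofs use flat coordinates, in which $H$ has constant coefficients. De Sole and Kac \cite{DK1,DK2} then computed the cohomology, with its Lie bracket, for operators of any order whose coefficients do not depend on $u$ and whose leading coefficient is invertible. Carlet, Casati and Shadrin \cite{CCS} treated scalar first-order brackets in several independent variables, which again reduce to constant ones.

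Much less is known when $H$ cannot be made constant. Bakalov, De Sole and Kac \cite{BDK} computed the cohomology of the current algebras and of the Virasoro algebra. For a class of operators containing the classical $W$-algebras they proved that it is finite-dimensional. To our knowledge, the problem of computing $\HP^\bullet(H)$ for a general non-degenerate $H$ has remained open. This includes the classical $W$-algebras and the homogeneous brackets of higher order introduced by Dubrovin and Novikov \cite{DN}.

\subsection{The aim and content of this paper}
Our aim is to solve this problem on convex domains of jet space, both for smooth operators in one independent variable and for homogeneous operators in any number $D$ of them.

The method has a parallel in Roytenberg's work on Courant--Dorfman algebras \cite{Roy}. There a graded manifold is replaced by an algebra of cochains, from which all the structure is read off by iterating contraction operators and commutators with the differential. This requires neither finite rank nor a non-degenerate pairing: a degenerate pairing is still recorded by a closed invariant two-form of degree $2$. We apply a similar calculus to the infinite-dimensional graded manifold on which variational polyvectors live. The Cartan formula for one contraction operator removes all the jet variables. For $D=1$ there is also a very degenerate two-form of degree $2$, and it makes what remains a twisted standard complex in the sense of \cite{Roy}.

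To state the results, fix a jet $z$, viewed as a formal series $z(x)$, and let $H_z$ be the operator $H$ evaluated on it. The formal solutions of $H_za=0$ form a Lie algebra $\ia$. Adjoining the translations gives an extension
$$
0\to\ia\to\g\to\KK^D\to0 .
$$
Our first main result, Theorem \ref{thm:main}, says that for non-degenerate $H$
$$
\HP^p(H)\simeq H^{p+D}(\g),\qquad p\geq0 .
$$

When $D=1$, the algebra $\ia$ is finite-dimensional and carries a non-degenerate invariant form, on which $\g$ acts by skew derivations. Our second main result, Theorem \ref{thm:dgla}, lifts the above isomorphism to the level of dg Lie algebras. It follows that the formal deformations of $H$ modulo Miura transformations correspond bijectively to those of a quadratic Lie algebra with an outer derivation (Corollary \ref{cor:darboux}). The class of $H$ itself corresponds, up to a factor, to the canonical class of $\ia$.

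For the classical $W$-algebra of a simple Lie algebra $\s$ and any nilpotent element, we obtain
$$
\HP^p\simeq H^p(\s)\oplus H^{p+1}(\s),
$$
and every formal deformation is equivalent to a rescaling. For a Dubrovin--Novikov bracket of order $N$, we show that $\HP^p$ vanishes in differential degrees greater than $p(N-1)$. Getzler's theorem is the case $N=1$.

\subsection{On relation with other work}
Several ingredients are borrowed. Descent equations and the elimination of contractible pairs are standard in BRST theory \cite{BBH,BG}, and the descent of a symplectic form to one of higher degree underlies the formalism of \cite{CMR}. Proposition \ref{prop:split} is a version, in infinitely many variables, of the local triviality of transitive Lie algebroids \cite{Mac}. The analogous reduction for transitive Courant algebroids is due to Ginot and Gr\"utzmann \cite{GG}.

Bouaziz \cite{Bou} described Poisson vertex cohomology by a Lie algebroid on an arc space, and computed it for the arcs of a symplectic variety. For the Virasoro and Gelfand--Dickey brackets, $\ia$ is the stabilizer familiar from \cite{Kir,OK}; for $W$-algebras it is the vacuum-preserving algebra of \cite{BW}. Carlet and Casati \cite{CC} have used the Poisson differential of a homogeneous bracket of arbitrary order to construct flat connections. Fang and Ikeda \cite{FI} go in the direction opposite to ours, from Courant algebroids to Poisson vertex algebras.

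\subsection{Organization of the paper}
Section \ref{sec:def} contains the definitions and criteria for non-degeneracy. In Section \ref{sec:descent} we construct $\g$. The cohomology is computed in Section \ref{sec:coh}, and applications follow in Section \ref{sec:appl}. Section \ref{sec:one} treats the Lie bracket and the deformation theory for $D=1$. Section \ref{sec:concl} lists what is left open.

\section{Definitions and basic properties}\label{sec:def}

\subsection{Conventions and notation}
The field $\KK$ is $\RR$ or $\CC$, and all functions are $\KK$-valued. Commutators are graded, and repeated indices are summed. The jet variables are $u^i_\alpha$, where $1\leq i\leq\ell$ and $\alpha$ is a multi-index with $D$ entries. The total derivatives are $\dl_1,\ldots,\dl_D$; for $D=1$ we write $\dl$. The algebra $\V$ of functions is of one of two kinds.

In the \emph{smooth setting}, $D=1$ and $U$ is a convex open set in the space of $k$-jets, for some $k$. Then $\V$ consists of the smooth functions on $U\times\RR^\infty$ which depend on finitely many jet variables. A \emph{point} is any infinite jet lying over $U$.

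In the \emph{graded setting}, $D$ is arbitrary, weights $w_i\geq0$ are given, and $u^i_\alpha$ has weight $w_i+|\alpha|$. Here $U$ is a convex open set in the space of variables of weight zero, and $\V$ consists of the polynomials in the other jet variables with coefficients in $C^\infty(U)$. If all $w_i>0$, this is the algebra of differential polynomials. A \emph{point} is a point of $U$, with all variables of positive weight set to zero.

We fix a point $z$. The letter $y$ will run over the centered coordinates $u^i_\alpha-u^i_\alpha(z)$. They generate the ideal of functions vanishing at $z$. By the Poincar\'e lemma, the de Rham algebra $\Omega_\V=\V[dy]$ has cohomology $\KK$. The Taylor map
$$
f\mapsto f_z=\sum_\alpha(\dl^\alpha f)(z)\,\frac{x^\alpha}{\alpha!}
$$
is a homomorphism of differential algebras $\V\to\KK[[x]]$. We put $z(x)=u_z$.

\subsection{Hamiltonian operators}
We use the usual description of variational polyvectors \cite{Get,LZ}. Let $\A$ be the exterior algebra over $\V$ on variables $\theta_{i,\alpha}=\dl^\alpha\theta_i$ of degree $1$. Let
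$$
\F=\A\Big/\sum_s\dl_s\A,
$$
and write $\int$ for the projection. A derivation of $\A$ is \emph{evolutionary} if it commutes with the $\dl_s$. Each $R\in\F^p$ defines an evolutionary derivation $X_R$ of degree $p-1$ by
$$
X_R(u^i)=\frac{\delta R}{\delta\theta_i},\qquad X_R(\theta_i)=(-1)^p\frac{\delta R}{\delta u^i}.
$$
The Schouten bracket $[R,R']=(-1)^{p-1}\int X_RR'$ makes $\F[1]$ a graded Lie algebra, and $R\mapsto X_R$ is a homomorphism.

Let $H=(H^{ij})$ be a skew-adjoint matrix differential operator with coefficients in $\V$, and put $P=\hf\int\theta_iH^{ij}\theta_j$.

\begin{defn}
The operator $H$ is \emph{Hamiltonian} if $[P,P]=0$. Its \emph{variational Poisson cohomology} $\HP^\bullet(H)$ is the cohomology of $(\F,[P,\cdot])$.
\end{defn}

From now on $H$ is Hamiltonian, and $Q=X_P$. Thus $Q^2=0$, the differential of $\F$ is induced by $-Q$, and
\begin{equation}\label{eqn:Q}
Qu^i_\alpha=\dl^\alpha(H^{ij}\theta_j),\qquad
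Q\theta_k=\hf\frac{\delta}{\delta u^k}(\theta_iH^{ij}\theta_j).
\end{equation}
In the graded setting we always assume that $H$ is \emph{homogeneous}: for some constant $c$, the operator $H^{ij}$ has weight $w_i+w_j-c$, each $\dl_s$ having weight $1$. We give $\theta_{i,\alpha}$ the weight $c-w_i+|\alpha|$. Then $Q$ preserves weights.

\subsection{Non-degeneracy}

\begin{defn}\label{def:nondeg}
The operator $H$ is \emph{non-degenerate} if the elements $Qu^i_\alpha$ can be completed to a basis of the $\V$-module $\A^1$ by elements $\vartheta^a$. The $\vartheta^a$ are required to be finite in number in the smooth setting, and homogeneous in the graded setting.
\end{defn}

This agrees with the usual notions. Let $H_z$ be the result of applying the Taylor map to the coefficients of $H$. In the graded setting $H_z$ has constant coefficients, so it is a polynomial matrix $H_z(\xi)$.

\begin{prop}\label{prop:nondeg}
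\begin{enumerate}
\item In the smooth setting, an operator of order $N$ with invertible leading coefficient is non-degenerate. One may take for the $\vartheta^a$ the $\theta_{i,n}$ with $n<N$.
\item In the smooth setting, let $H$ have analytic coefficients and non-zero Dieudonn\'e determinant. Then $H$ is non-degenerate on a convex neighbourhood of any jet outside the zero set of some non-zero analytic function.
\item In the graded setting, $H$ is non-degenerate if $\det H_z(\xi)$ is a non-zero polynomial for every $z\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $Qu^i_n$ is an invertible combination of the $\theta_{j,n+N}$, plus terms of lower order.

(2) Apply the Euclidean algorithm over the field of fractions of the analytic functions. It gives an invertible matrix operator $W$ such that $WH$ is upper triangular with monic diagonal entries, say of orders $N_i$. Restrict to a convex open set on which the finitely many denominators in $W^{\pm1}$ do not vanish. The derivatives of the components of $WH\theta$, together with the $\theta_{i,n}$ for $n<N_i$, form a basis of $\A^1$. Since $W$ is invertible, the same holds for $H\theta$.

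(3) Let $\V_+$ be the ideal of elements of positive weight. Each weight component of $\A^1/\V_+\A^1$ is the module of sections of a trivial vector bundle of finite rank over $U$. The image of $Qu^i_\alpha$ in the fibre at $z$ is the $i$-th row of $\xi^\alpha H_z(\xi)$. These rows are linearly independent because $\det H_z\neq0$. Since $U$ is contractible, the subbundles they span have trivial complements. Choose homogeneous lifts $\vartheta^a$ of frames of these complements. As the weights in $\A^1$ are bounded below, the graded Nakayama lemma shows that we obtain a basis.
\end{proof}

We assume that $H$ is non-degenerate in all that follows. In the graded setting, only finitely many $\vartheta^a$ have weight below a given bound. If $D=1$, there are finitely many in all; their number is $\deg\det H_z$ in the graded setting.

\section{A preliminary construction: descent and isotropy}\label{sec:descent}

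\subsection{The descent algebra}
Let $S=\Lambda[dx^1,\ldots,dx^D]$, with generators of degree $1$ and weight $-1$. Define a dg algebra by
$$
\T=S\otimes\A,\qquad d=Q+dx^s\dl_s .
$$

\begin{lem}\label{lem:proj}
Let $E$ be a free graded module over $\KK[\dl_1,\ldots,\dl_D]$, and let $M$ be any module. For $p\geq1$, the tensor product over $\KK$ of $M$ with the $p$-th graded symmetric power of $E$ is projective. Here the $\dl_s$ act by the Leibniz rule.
\end{lem}

\begin{proof}
It is a direct summand of $E\otimes(E^{\otimes(p-1)}\otimes M)$. Over a Hopf algebra, the tensor product of a free module with any module is free.
\end{proof}

\begin{prop}\label{prop:descent}
For all $p\geq0$ we have $H^{p+D}(\T)\simeq\HP^p(H)$.
\end{prop}

\begin{proof}
Map $\T$ onto $\F[-D]$ by sending $dx^1\cdots dx^D\,f$ to $\int f$, and all terms of lower degree in the $dx^s$ to zero. Up to sign, this commutes with the differentials. Filter the kernel by the degree $p$ in $\theta$. For $p\geq1$, the module $\A^p$ is projective by Lemma \ref{lem:proj}. Its Koszul complex is therefore exact below degree $D$, and the corresponding row of the kernel is acyclic. The row $p=0$ has cohomology only in degrees less than $D$. Hence the same is true of the kernel, and the long exact sequence gives the claim.
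\end{proof}

\subsection{The isotropy algebra}
We have $dy=Qy+(\dl_sy)\,dx^s$. By Definition \ref{def:nondeg},
\begin{equation}\label{eqn:basis}
\text{the elements } dy,\ \vartheta^a,\ dx^s \text{ form a basis of the $\V$-module } \T^1 .
\end{equation}
In particular, $\Omega_\V$ is a dg subalgebra of $\T$. Let $\I\subset\T$ be the dg ideal generated by all $y$ and $dy$, and put
$$
\C=\T/\I=\Lambda[\vartheta^a,dx^s].
$$
Each element $a$ of the dual space $\g=(\C^1)^*$ defines a contraction operator $\iota_a$ on $\C$. As in \cite{Roy}, we recover a bracket from the Cartan relation
$$
\iota_{[a,b]}=[[d,\iota_a],\iota_b].
$$
Since $d^2=0$, this is a Lie bracket, and $\C$ is its Chevalley--Eilenberg complex. If $\g$ is infinite-dimensional, it is linearly compact, and $H^\bullet(\g)$ means continuous cohomology, that is, $H^\bullet(\C)$.

\begin{defn}
We call $\g$ the \emph{extended isotropy algebra} of $H$ at $z$. The annihilator $\ia\subset\g$ of the $dx^s$ is the \emph{isotropy algebra}.
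\end{defn}

The $dx^s$ are closed, so $\ia$ is an ideal with abelian quotient $\KK^D$. A linear function on the span of the $\theta_{i,\alpha}$ is the same thing as a formal series $a\in\KK[[x]]^\ell$. With this identification, \eqref{eqn:Q} gives
\begin{gather}
\g=\{(v,a)\in\KK^D\times\KK[[x]]^\ell \mid H_za+v^s\dl_sz(x)=0\},\qquad \ia=\ker H_z,\notag\\
[a,b]_k=-\Big(\frac{\delta}{\delta u^k}\,a_iH^{ij}b_j\Big)_z\qquad(a,b\in\ia).\label{eqn:bracket}
\end{gather}
If $z(x)$ is constant, as it always is in the graded setting, then $\g=\ia\rtimes\KK^D$, with $\KK^D$ acting by translations.

\subsection{Some examples}

\begin{eg}
If $H$ has constant coefficients, $\ia$ is abelian.
\end{eg}

\begin{eg}
For the Virasoro operator $\dl^3+2u\dl+u'$ and $z=0$, the algebra $\ia$ consists of the polynomials of degree at most $2$, with $[a,b]=a'b-ab'$. So $\ia\simeq\mathfrak{sl}_2$.
\end{eg}

\begin{eg}\label{eg:current}
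Take any quadratic Lie algebra with a skew derivation $\mu$, and let $H=\dl+\ad u+\mu$. At $z=0$ the solutions are $e^{-x\mu}a_0$. We recover the given Lie algebra as $\ia$, and $\g$ is its extension by $\mu$.
\end{eg}

\begin{eg}
The operator $\dl^2u^{-1}\dl u^{-1}\dl^2$ is Hamiltonian \cite{DKW}. At $z(x)=1$, the algebra $\ia$ consists of the polynomials of degree at most $4$, with $[a,b]=a''b'''-a'''b''$. This is the free three-step nilpotent Lie algebra on two generators.
\end{eg}

\section{The cohomology}\label{sec:coh}

\subsection{A Cartan formula}
Using \eqref{eqn:basis}, let $\iota$ be the $\V$-linear derivation of $\T$ of degree $-1$ with
$$
\iota(dy)=y,\qquad\iota(\vartheta^a)=\iota(dx^s)=0 .
$$
Put $L=[d,\iota]$. Then $L$ commutes with $d$, acts on $\Omega_\V$ as the Lie derivative along the radial vector field, and kills the $dx^s$. Moreover,
\begin{equation}\label{eqn:L}
L\vartheta^a=\iota\, d\vartheta^a=\sum_y y\,\gamma^a_y ,\qquad\gamma^a_y\in\T^1,
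\end{equation}
where the sum is finite.

\begin{prop}\label{prop:split}
The projection $\T\to\C$ has a section $\sigma$ which is an $S$-linear morphism of dg algebras, and $\sigma$ induces an isomorphism of dg algebras
$$
\Omega_\V\otimes\C\simeq\T .
$$
In the graded setting it preserves weights.
\end{prop}

\begin{proof}
We integrate $L$. For $0\leq t\leq1$, define $S$-linear algebra endomorphisms $\varphi_t$ of $\T$ by $(\varphi_tf)(y)=f(ty)$ for $f\in\V$, by $\varphi_t(dy)=t\,dy$, and by the equations
\begin{equation}\label{eqn:ode}
\frac{\dl}{\dl t}\varphi_t\vartheta^a=\sum_yy\,\varphi_t\gamma^a_y,\qquad\varphi_1\vartheta^a=\vartheta^a .
\end{equation}
Expand $\gamma^a_y$ in the basis \eqref{eqn:basis}. Then the right hand side becomes $A^a_b(t)\,\varphi_t\vartheta^b$ plus a known combination of the $dy$ and $dx^s$. The coefficients lie in $\V$ and are smooth in $t\in[0,1]$.

In the smooth setting, \eqref{eqn:ode} is a finite linear system, depending smoothly on finitely many parameters $y$ which range over a convex set. In the graded setting, $A^a_b$ vanishes unless the weight of $\vartheta^b$ is at most that of $\vartheta^a$. So the equations for the $\vartheta^a$ of weight at most $w$ form a closed finite system. Its unknowns lie in fixed weight components of $\T^1$, which are free $C^\infty(U)$-modules of finite rank. In both cases there is a unique solution in $\T^1$ on all of $[0,1]$.

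By \eqref{eqn:L} and \eqref{eqn:ode}, the identity $t\,\dl_t\varphi_t=\varphi_tL$ holds on generators, hence on $\T$. Put $K_t=d\varphi_t-\varphi_td$. This is a derivation along $\varphi_t$, and it vanishes on $\Omega_\V$ and on $S$. Since $L$ commutes with $d$, we have $t\,\dl_tK_t=K_tL$. Evaluating on $\vartheta^a$ gives
$$
\frac{\dl}{\dl t}K_t\vartheta^a=A^a_b(t)\,K_t\vartheta^b,\qquad K_1=0 .
$$
Thus $K_t=0$, and each $\varphi_t$ is a morphism of dg algebras.

The map $\varphi_0$ kills $\I$, so it factors through a morphism $\sigma:\C\to\T$. The right hand side of \eqref{eqn:ode} lies in $\I$, so $\sigma$ is a section. Finally, modulo the span of the $dy$ and $dx^s$ we have $\sigma\vartheta^a=M^a_b(0)\vartheta^b$, where $\dl_tM=AM$ and $M(1)=1$. Each of the finite blocks of $M$ is invertible over $\V$, its inverse being the solution of the adjoint equation. Hence the $dy$, $\sigma\vartheta^a$ and $dx^s$ form a basis of $\T^1$.
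\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $H$ be a non-degenerate Hamiltonian operator, in the smooth or the graded setting, and let $\g$ be its extended isotropy algebra at any point. Then
$$
\HP^p(H)\simeq H^{p+D}(\g)\qquad\text{for all }p\geq0 .
$$
In the graded setting, polyvectors of weight $w$ correspond to cochains of weight $w-D$.
\end{thm}

\begin{proof}
Since $\Omega_\V$ has cohomology $\KK$, Proposition \ref{prop:split} shows that $\T\to\C$ is a quasi-isomorphism. Now apply Proposition \ref{prop:descent}.
\end{proof}

\begin{cor}
If $D=1$ and $H$ has order $N$ and invertible leading coefficient, then $\dim\HP^p(H)\leq\binom{N\ell+1}{p+1}$. In particular, $\HP^p(H)=0$ for $p>N\ell$.
\end{cor}

\begin{rem}
In the smooth setting one can let the elements of $\V$ depend on $x$ as well, with $U$ convex in all the variables. Then $x-x(z)$ is one of the $y$, and $dx$ is one of the $dy$. The same proof gives $\HP^p(H)\simeq H^{p+1}(\ia)$. If the coefficients of $H$ do not depend on $u$ and the leading one is invertible, this has dimension $\binom{N\ell}{p+1}$, in agreement with \cite{DK1}.
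\end{rem}

\section{Some applications}\label{sec:appl}

\subsection{Classical $W$-algebras}
Let $\s$ be a complex simple Lie algebra, identified with its dual by an invariant form. Let $f\in\s$ be nilpotent. Complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $e=h=0$ if $f=0$, and grade $\s$ by $\hf\ad h$.

The classical $W$-algebra $W(\s,f)$, at non-zero level, is the Dirac reduction of the current algebra of $\s$ to the slice $f+\s^e$ \cite{BFO,DKV}. Explicitly, $\V$ is the algebra of differential polynomials in the components of $q\in\s^e$, a component of degree $j$ having weight $j+1$. The odd variable $\theta$ takes values in $\s^f\simeq(\s^e)^*$. Put $\nabla=\dl+\ad(f+q)$. There is a unique $\Psi\in\s\otimes\A^1$ such that
\begin{equation}\label{eqn:Psi}
\Psi-\theta\in[e,\s]\otimes\A^1,\qquad\nabla\Psi\in\s^e\otimes\A^1 .
\end{equation}
Indeed, $\s=\s^e\oplus[f,\s]$, and $\ad f:[e,\s]\to[f,\s]$ is a bijection which lowers the degree, while $\dl+\ad q$ does not lower it. Up to normalization, the Hamiltonian operator is $H\theta=\nabla\Psi$. It is homogeneous with $c=1$.

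\begin{thm}\label{thm:W}
For $W(\s,f)$ we have $\g\simeq\s\oplus\CC$, and
$$
\HP^p\simeq H^p(\s)\oplus H^{p+1}(\s).
$$
In particular, $\HP^1=0$ and $\dim\HP^2=1$.
\end{thm}

\begin{proof}
The only point is $q=0$. The conditions \eqref{eqn:Psi} also determine $\Psi$ uniquely when $\theta$ is replaced by a formal series $a$. Hence $a\mapsto\Psi(a)$ is a bijection from $\ker H_z$ to the space of formal solutions of $\Psi'+[f,\Psi]=0$. Evaluation at $x=0$ identifies this space with $\s$. In particular, $\ker H_z$ is finite-dimensional. So $\det H_z\neq0$, and $H$ is non-degenerate.

Since $Qq=\nabla\Psi$, we have
$$
0=Q^2q=\nabla Q\Psi+[\nabla\Psi,\Psi]=\nabla\big(Q\Psi+\hf[\Psi,\Psi]\big).
$$
By Lemma \ref{lem:proj}, applied to the module $(\s\otimes\V,\nabla)$, the operator $\nabla$ is injective on $\s\otimes\A^2$. Therefore $Q\Psi=-\hf[\Psi,\Psi]$. Modulo $\I$ and $dx$, this says that our bijection $\ia\to\s$ is a homomorphism of Lie algebras. All derivations of $\s$ are inner, so $\g\simeq\s\oplus\CC$. Theorem \ref{thm:main} and the K\"unneth formula finish the proof.
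\end{proof}

For $f=0$ and for $\s=\mathfrak{sl}_2$, this recovers the computations of \cite{BDK}.

\subsection{Dubrovin--Novikov brackets of any order}
Take $D=1$ and all $w_i=0$, so that the weight on $\V$ is the differential degree. A Dubrovin--Novikov bracket of order $N\geq1$ is a Hamiltonian operator of weight $N$ in which the coefficient of $\dl^N$ is invertible on $U$. Let $\HP^p_r$ be the part of the cohomology of differential degree $r$, where $\theta_{i,n}$ counts as $n$.

\begin{thm}\label{thm:DN}
For a Dubrovin--Novikov bracket of order $N$, we have $\HP^p_r=0$ whenever $r>p(N-1)$. Consequently, two Poisson structures of the form $P+\sum_{r>N}P_r$ which agree in degrees $r\leq2N-2$ are Miura equivalent. For $N\leq2$ they are all equivalent to $P$.
\end{thm}

\begin{proof}
Here $c=-N$. The generators of $\C$ are $dx$ and the $\theta_{i,n}$ with $n<N$, and all of them have weight at most $-1$. So $\C^{p+1}$ has weights at most $-p-1$. A $p$-vector of differential degree $r$ corresponds to a cochain of weight $r-pN-1$. This gives the bound.

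Suppose that two such structures first differ in a degree $r>2N-2$. The difference in that degree is a cocycle for $P$, hence equals $[P,Y]$ with $Y\in\F^1$ of degree $r-N>0$. The Miura transformation generated by $Y$ removes it and leaves lower degrees unchanged. Proceed by induction on $r$.
\end{proof}

\begin{rem}
The bound for $p=2$ is sharp. Let $H=\eta\,\dl^N$ with $\eta$ constant and invertible, and let $\ell\geq3$. Every coboundary in $\C$ is a multiple of $dx$. So the cocycle $\theta_{1,N-1}\theta_{2,N-1}\theta_{3,N-1}$ gives a non-zero class in $\HP^2_{2N-2}$.
\end{rem}

\subsection{Several independent variables}
Theorem \ref{thm:main} applies to every bracket of hydrodynamic type
$$
H^{ij}=g^{ij,s}(u)\,\dl_s+b^{ij,s}_k(u)\,\dl_su^k
$$
such that $\det(g^{ij,s}\xi_s)$ is a non-zero polynomial at each point of $U$. It suffices that one of the $D$ metrics be non-degenerate. Each group $\HP^p_r$ is then computed by a finite-dimensional complex, namely a weight component of $\C$.

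For a homogeneous operator with constant coefficients the answer simplifies. Let $M$ be the quotient of $\KK[\xi]^\ell$ by the rows of $H(\xi)$. Then $\C$ is the Koszul complex of $\Lambda_\KK M$, so
$$
\HP^p(H)\simeq\bigoplus_{j=0}^D\operatorname{Tor}^{\KK[\xi]}_j(\Lambda_\KK^{p+j}M,\KK).
$$
The case $\ell=1$, $H=\dl_D$ is the one treated in \cite{CCS}.

\section{The case of one independent variable}\label{sec:one}

From now on $D=1$. Thus $S=\Lambda[dx]$, and $\g$ is finite-dimensional.

\subsection{A two-form of degree two}
Let $\Omega$ be the algebra of forms on $\A$. It is freely generated over $\A$ by $\delta u^i_n$ and $\delta\theta_{i,n}$, of total degrees $1$ and $2$, and has de Rham differential $\delta$. Its part of form degree $k$ is $\Omega^k$. By a derivation we mean one which obeys the chain rule; its values on the generators are arbitrary. A derivation $X$ acts on forms by the contraction $\iota_X$ and by $L_X=[\iota_X,\delta]$. Let $\Ev$ be the dg Lie algebra of evolutionary derivations, with differential $[Q,\cdot]$. Put
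$$
\omega=\delta\theta_i\,\delta u^i .
$$

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item The kernel of $\dl$ on $\Omega$ is $\KK$.
\item The sequence $0\to\KK\to\F\xrightarrow{\delta}\Omega^1/\dl\Omega^1\xrightarrow{\delta}\Omega^2/\dl\Omega^2\to\cdots$ is exact.
\item The map $X\mapsto\iota_X\omega$ is a bijection $\Ev\to\Omega^1/\dl\Omega^1$, and it sends $X_R$ to $\delta R$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:proj}, $\dl$ is injective on $\Omega^k$ for $k\geq1$ and on $\A^p$ for $p\geq1$. If $f\in\V$ has order at most $n$ and $\dl f=0$, differentiation in $u^i_{n+1}$ shows that $f$ does not depend on $u^i_n$. By induction $f$ is constant, which proves (1).

By (1), there is a short exact sequence $0\to\Omega/\KK\xrightarrow{\dl}\Omega\to\Omega/\dl\Omega\to0$. The Poincar\'e lemma says that $(\Omega/\KK,\delta)$ is acyclic, and (2) follows.

Integration by parts brings every one-form, modulo $\dl\Omega^1$, to a unique combination of the $\delta u^i$ and $\delta\theta_i$. This gives (3).
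\end{proof}

In particular, $L_Q\omega\in\dl\Omega^2$. So there is a unique $\omega_0\in\Omega^2$ with $\dl\omega_0=L_Q\omega$. Injectivity of $\dl$ gives $\delta\omega_0=0$ and $L_Q\omega_0=0$. Let $\Omega_\T=S\otimes\Omega$ and $\Omega_\C$ be the algebras of forms on $\T$ and on $\C$ relative to $S$. Then
$$
\hat\omega=\omega_0+dx\,\omega\in\Omega^2_\T\qquad\text{satisfies}\qquad\delta\hat\omega=0,\quad L_d\hat\omega=0 .
$$
It has degree $2$ in addition to its form degree, like the form which encodes the pairing of a Courant--Dorfman algebra in \cite{Roy}. Let $\bar\omega$ be its image in $\Omega^2_\C$.

Since $H$ is skew-adjoint, there is a unique symmetric bidifferential operator $B$, the Lagrange concomitant, such that
$$
\dl B(a,b)=a_iH^{ij}b_j+b_iH^{ij}a_j .
$$
For $a,b\in\ia$ the series $B_z(a,b)$ is a constant, which we denote by $\met{a}{b}$.

\begin{prop}\label{prop:quadratic}
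The form $\met{\cdot}{\cdot}$ on $\ia$ is non-degenerate and $\g$-invariant, and $\bar\omega=-\hf\met{\delta\vartheta}{\delta\vartheta}$.
\end{prop}

\begin{proof}
The part of $L_Q\omega$ containing no $\delta u^i_n$ is $-\delta\theta_iH^{ij}\delta\theta_j$. Hence the corresponding part of $\omega_0$ is $-\hf B(\delta\theta,\delta\theta)$. All other terms of $\hat\omega$ contain some $\delta u^i_n$, and so they vanish in $\Omega_\C$. This gives the formula for $\bar\omega$. Invariance is the equation $L_d\bar\omega=0$.

Suppose that $a\in\ia$ is orthogonal to $\ia$. Consider the row of differential operators $\beta=B_z(a,\cdot)$. It satisfies $\dl\circ\beta=a^tH_z$, and it annihilates $\ia$. Apply the Taylor map to the basis in Definition \ref{def:nondeg}. We see that the rows of the operators $\dl^nH_z$, together with the $\vartheta^c_z$, form a basis of the $\KK[[x]]$-module of row operators. Thus
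$$
\beta=\pi H_z+\beta_c(x)\,\vartheta^c_z
$$
for a row operator $\pi$. The matrix of values of the $\vartheta^c_z$ on a basis of $\ia$ is invertible at $x=0$, hence invertible over $\KK[[x]]$. So all $\beta_c$ vanish. Then $(\dl\circ\pi-a^t)H_z=0$, and the independence of the rows gives $\dl\circ\pi=a^t$. Comparing orders, we get $\pi=0$ and $a=0$.
\end{proof}

Thus $\ia$ is a quadratic Lie algebra, that is, a non-degenerate Courant--Dorfman algebra over $\KK$. Its standard complex \cite{Roy} is $\Lambda\ia^*$. It carries the Poisson bracket $\{\cdot,\cdot\}$ of degree $-2$ extending the inverse form, and its differential is $-\{\Theta,\cdot\}$, where
$$
\Theta(a,b,c)=\met{[a,b]}{c}
$$
is the canonical cocycle. Choose a complement to $\ia$ in $\g$, so that $\C=S\otimes\Lambda\ia^*$, and extend the bracket $S$-linearly. The complement acts on $\ia$ by a skew derivation. Hence there is $m\in\Lambda^2\ia^*\simeq\mathfrak{so}(\ia)$ such that the differential of $\C$ is
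\begin{equation}\label{eqn:dC}
d=-\{\Theta+dx\,m,\cdot\}.
\end{equation}
A different complement changes $m$ by an inner derivation.

\subsection{The Schouten bracket}
The subspaces $\KK\subset\F$ and $S\subset\C$ are central. So $(\F/\KK)[1]$ and $(\C/S)[2]$ are dg Lie algebras.

\begin{thm}\label{thm:dgla}
Let $H$ be a non-degenerate Hamiltonian operator in one independent variable. Then the dg Lie algebras $(\F/\KK)[1]$ and $(\C/S)[2]$ are connected by a chain of quasi-isomorphisms.
\end{thm}

\begin{proof}
By a \emph{triple} we mean a dg Lie algebra $\mathfrak d$, a dg $\mathfrak d$-module $M$, and a cocycle $\varpi\in M^1$. Then $\varpi$ is a Maurer--Cartan element of $\mathfrak d\ltimes M$, where $M$ is abelian. Let $\h(\mathfrak d,M,\varpi)$ be this semidirect product with $[\varpi,\cdot]$ added to its differential. By the five lemma, a morphism of triples which is a quasi-isomorphism on $\mathfrak d$ and on $M$ induces a quasi-isomorphism on $\h$.

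Put $M=\Omega_\T^{\geq2}[3]$ and $M_\C=\Omega_\C^{\geq2}[3]$, with differential $\delta+L_d$. Derivations act on these by Lie derivatives. Let $M_\F$ be the quotient of $M$ by $\Omega^{\geq2}+dx\,\dl\Omega^{\geq2}$. Up to a shift, it is $\Omega^{\geq2}/\dl\Omega^{\geq2}$. Identify $\T$ with $\Omega_\V\otimes\C$ by Proposition \ref{prop:split}, so that $\Der_S\C$ acts on $\T$ through the second factor. We obtain morphisms of triples
\begin{multline}\label{eqn:zigzag}
(\Ev,M_\F,dx\,\omega)\xleftarrow{\ 1\ }(\Ev,M,\hat\omega)\xrightarrow{\ 2\ }(\Der_S\T,M,\hat\omega)\\
\xleftarrow{\ 3\ }(\Der_S\C,M,\hat\omega)\xrightarrow{\ 4\ }(\Der_S\C,M_\C,\bar\omega).
\end{multline}
We check that each of them is a quasi-isomorphism.

(1) The kernel of $M\to M_\F$ is the cone of $\dl:\Omega^{\geq2}\to\dl\Omega^{\geq2}$, which is an isomorphism by Lemma \ref{lem:forms}.

(2) We have $\Der_S\T=S\otimes\Der\A$, with differential $[Q,\cdot]+dx\,[\dl,\cdot]$. The kernel of $[\dl,\cdot]$ on $\Der\A$ is $\Ev$. This operator is also surjective: if $v_n$ denotes $u^i_n$ or $\theta_{i,n}$, the equations
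$$
\dl X(v_n)-X(v_{n+1})=Y(v_n)
$$
can be solved for $X$ recursively. So the quotient of $\Der_S\T$ by $\Ev$ is the cone of an isomorphism.

(3) Restriction to the two tensor factors gives a decomposition of complexes
$$
\Der_S\T=\Der(\Omega_\V,\T)\oplus\Der_S(\C,\T).
$$
A derivation in the first summand is given by its values on the $y$ and $dy$. So this summand is a product of cones of the identity of $\T$, and it is acyclic. As $\C$ is finitely generated, the second summand is $\Omega_\V\otimes\Der_S\C$. It is quasi-isomorphic to $\Der_S\C$.

(4) With the differential $L_d$, the algebra $\Omega_\T$ is the tensor product of $\Omega_\C$, of $\Omega_\V$, and of the graded symmetric algebra on the acyclic complex spanned by the $\delta y$ and $\delta dy$. Hence $\Omega^k_\T\to\Omega^k_\C$ is a quasi-isomorphism for each $k$. Only finitely many $k$ contribute to a given total degree, so $M\to M_\C$ is a quasi-isomorphism too.

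It remains to identify the two ends. The dg Lie algebra $\h(\Ev,M_\F,dx\,\omega)$ is the total complex of a double complex, with finitely many terms in each total degree, whose rows are
$$
\Ev\to\Omega^2/\dl\Omega^2\xrightarrow{\delta}\Omega^3/\dl\Omega^3\to\cdots .
$$
The first arrow sends $X$ to $\pm L_X\omega=\pm\delta\iota_X\omega$. By Lemma \ref{lem:forms}, the rows are exact except at $\Ev$, and there the kernel is the isomorphic image of $\F/\KK$ under $R\mapsto X_R$. So $R\mapsto(X_R,0)$ is a quasi-isomorphism, and it preserves brackets.

The same argument applies at the other end. By Proposition \ref{prop:quadratic}, the map $X\mapsto\iota_X\bar\omega$ is a bijection $\Der_S\C\to\Omega^1_\C$, and it sends $\{F,\cdot\}$ to $\pm\delta F$. The $\delta$-cohomology of $\Omega_\C$ is $S$. Therefore $F\mapsto(\{F,\cdot\},0)$ is a quasi-isomorphism of dg Lie algebras from $(\C/S)[2]$ to $\h(\Der_S\C,M_\C,\bar\omega)$.
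\end{proof}

By Example \ref{eg:current}, every non-degenerate Hamiltonian operator therefore has the same deformation theory as a twisted current algebra.

\subsection{A Darboux theorem}
A \emph{formal deformation} of $H$ is a Hamiltonian operator $H+\eps H_1+\eps^2H_2+\cdots$, with no bound on the orders of the $H_n$. Two deformations are \emph{equivalent} if they are related by a formal Miura transformation, that is, by an element of $\exp(\eps\F^1[[\eps]])$.

\begin{cor}\label{cor:darboux}
Equivalence classes of formal deformations of $H$ correspond bijectively to equivalence classes of the following pairs: a Lie bracket on $\ia[[\eps]]$ for which $\met{\cdot}{\cdot}$ is invariant, and a skew derivation of this bracket, reducing modulo $\eps$ to \eqref{eqn:bracket} and to $m$. Pairs are taken up to isometries congruent to $1$ modulo $\eps$, and up to adding $\ad a$ to the derivation, with $a\in\eps\ia[[\eps]]$.
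\end{cor}

\begin{proof}
A quasi-isomorphism of dg Lie algebras $\mathfrak l\to\mathfrak l'$ induces a bijection between gauge classes of Maurer--Cartan elements of $\eps\mathfrak l[[\eps]]$ and of $\eps\mathfrak l'[[\eps]]$ \cite{GM,Yek}. For $(\F/\KK)[1]$ these are the classes of deformations of $H$. For $(\C/S)[2]$, by \eqref{eqn:dC}, Maurer--Cartan elements are deformations $\Theta_\eps+dx\,m_\eps$ with
$$
\{\Theta_\eps,\Theta_\eps\}=0,\qquad\{\Theta_\eps,m_\eps\}=0 .
$$
These equations are the Jacobi identity and the derivation property. The gauge group is generated by $\Lambda^2\ia^*$, which acts by isometries, and by $dx\,\ia^*$, which adds inner derivations to $m_\eps$.
\end{proof}

\subsection{The canonical class and rescaling}
It is shown in \cite{Roy} that $[\Theta]$ is the obstruction to rescaling a Courant--Dorfman structure. It plays the same role for $H$.

\begin{prop}\label{prop:class}
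Under Theorem \ref{thm:dgla}, the class $[P]\in\HP^2(H)$ corresponds to $-\hf[\Theta]\in H^3(\g)$.
\end{prop}

\begin{proof}
In each $\h(\mathfrak d,M,\varpi)$, the element $\varpi$ is a cocycle, and the maps \eqref{eqn:zigzag} match these cocycles. Let $E\in\Ev$ be the derivation which counts the $\theta$'s. Then $[E,Q]=Q$ and $L_E\omega=\omega$. So in the first dg Lie algebra the coboundary of $E$ is $-Q-\varpi$, and $P$ represents $-[\varpi]$.

Let $E'\in\Der_S\C$ count the degree in $\Lambda\ia^*$. Then $[E',d]=-\{\Theta,\cdot\}$ and $L_{E'}\bar\omega=2\bar\omega$. So in the last dg Lie algebra the coboundary of $E'$ is $\{\Theta,\cdot\}-2\varpi$, and $\hf\Theta$ represents $[\varpi]$.
\end{proof}

\begin{cor}
Every formal deformation of the operator $H$ of $W(\s,f)$ is equivalent to $\lambda(\eps)H$ for some $\lambda\in1+\eps\CC[[\eps]]$. The deformation $(1+\eps)H$ is non-trivial.
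\end{cor}

\begin{proof}
By Theorem \ref{thm:W} and Proposition \ref{prop:quadratic}, $\Theta$ is a non-zero multiple of the Cartan cocycle of $\s$. So $[P]$ is non-zero, and it spans $\HP^2$. Suppose that a deformation agrees with a multiple of $H$ modulo $\eps^n$. The difference at order $\eps^n$ is a cocycle, hence a multiple of $P$ plus a coboundary. A change of $\lambda$ and a Miura transformation remove it. Proceed by induction on $n$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Degenerate operators}
Non-degeneracy enters through the basis \eqref{eqn:basis}. Without it, $\T$ is the cochain algebra of a Lie algebroid which need not be transitive. Our results say nothing about this case, nor about neighbourhoods of jets at which the rank of $H$ drops.

\subsection{Other domains}
Convexity of $U$ is used to integrate $L$, to trivialize vector bundles, and in the Poincar\'e lemma. On a general target manifold, we expect $\ia$ to be replaced by a transitive Courant algebroid, and $\Lambda\ia^*$ by its standard complex. We have not proved this. We also do not treat the abstract algebras of differential functions allowed in \cite{DK1}.

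\subsection{The bracket in several variables}
For $D\geq2$, Theorem \ref{thm:main} gives the cohomology but not its Lie bracket. The descent of $\omega$ then produces a two-form of degree $D+1$ on $\C$. It would be interesting to know whether this form determines the bracket, as it does for $D=1$.

\end{document}
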